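\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

\title[Uniqueness of the tight $4$-design in $G_{2,4}$]{A short proof of the uniqueness of the tight Grassmann $4$-design in $G_{2,4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baladram, Misawa, and Munemasa that the real Grassmannian $G_{2,4}$ contains exactly one tight $4$-design modulo $O(4)$.
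Such a design determines ten points on a circle.
Once a M\"obius transformation has moved their centroid to the center, the coordinate on the circle splits into two factors, and equality in the Cauchy--Schwarz inequality forces both factors to have constant modulus.
We deduce that the ten points form a regular decagon.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_{k,d}$ be the space of $k$-dimensional subspaces of $\mathbb R^d$.
A Grassmannian design is a finite subset of $G_{k,d}$ on which every polynomial of low degree has the same mean as on the whole space.
The notion is due to Bachoc, Coulangeon, and Nebe \cite{BCN}, and is modeled on the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS}.
Bachoc, Bannai, and Coulangeon \cite{BBC} bounded the size of a design from below, and a design of exactly that size is said to be tight.

A $4$-design in $G_{2,4}$ needs at least ten planes.
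Ten suffice, as is shown by a configuration $D_{10}$ that Conway, Hardin, and Sloane \cite[Section~4]{CHS} found as a packing; see also \cite{BBC}.
Baladram, Misawa, and Munemasa \cite[Theorem~5.1]{BMM} recently proved that every tight $4$-design in $G_{2,4}$ is congruent to $D_{10}$.
The purpose of this paper is to give a simpler proof of their theorem (\cref{thm:uniqueness}).

The only earlier proof known to us is the one in \cite{BMM}.
It represents the ten planes by pairs $(\ell_j,r_j)$ of unit vectors in $\mathbb R^3$, and shows that the $\ell_j$, or else the $r_j$, lie on a nonsingular conic.
Most of the work comes after this point.
The conic is put into an orthogonal normal form depending on one parameter, which requires ruling out a special position of four of the points \cite[Lemma~5.4]{BMM}.
That parameter and the ten points are then extracted from a differential identity for the characteristic polynomial of a $10\times10$ block matrix \cite[Lemma~5.5]{BMM}.

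We also start from the conic, but we need neither the normal form nor the matrix.
We identify the conic with the unit circle in such a way that the ten points $z_j$ have sum zero.
The design condition then gives a factorization $z_j=X(j)Y(j)$, where $X(j)$ is a complex linear form in $\ell_j$ and $Y(j)$ is a complex linear form in $r_j$.
The functions $|X|^2$ and $|Y|^2$ are reciprocal, and the design condition says that they are uncorrelated.
Hence they are constant (\cref{lem:factorization}).
From this it follows quickly that the $z_j$ are equally spaced.

The following ingredients come from earlier work.
The argument producing the conic is that of \cite[Lemma~5.3]{BMM}, and the adjustment of determinants at the very end is also taken from \cite{BMM}.
Multiplication by a coordinate on the conic is used there as well, to define the block matrix.
Centering by a M\"obius transformation is a classical device; see Hersch \cite{Hersch} and Douady and Earle \cite{DE}.
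We use the variational argument given by Springborn \cite[Lemma~1]{Springborn}.
Proofs of all these steps are included, so that we rely only on the standard description of planes in $\mathbb R^4$ by quaternions.

In \cref{sec:criterion} we restate the design condition as the orthonormality of ten functions.
We check it for $D_{10}$ in \cref{sec:construction} and prove uniqueness in \cref{sec:uniqueness}.

\section{An orthonormality criterion}
\label{sec:criterion}

Write $\Pi_V$ for the matrix of the orthogonal projection of $\mathbb R^4$ onto $V\in G_{2,4}$, and $\sigma$ for the $O(4)$-invariant probability measure on $G_{2,4}$.
We adopt the definition used in \cite[Definition~2.1]{BMM}.

\begin{definition}
A set $D\subset G_{2,4}$ of $N\geq1$ planes is a \emph{$4$-design} if each polynomial of degree at most $2$ in the entries of $\Pi_V$ has the same mean over $D$ as over $(G_{2,4},\sigma)$.
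A $4$-design with $N=10$ is called \emph{tight}.
\end{definition}

Regard $\mathbb R^4$ as the quaternions and $S^2\subset\mathbb R^3$ as the set of imaginary unit quaternions.
We recall the following facts; see \cite[Section~4]{CHS}.
For $\ell,r\in S^2$, the map $T_{\ell,r}:x\mapsto-\ell xr$ is an orthogonal involution whose fixed space is a plane, denoted by $[\ell,r]$.
Each plane arises in this way from exactly two pairs, $(\ell,r)$ and $(-\ell,-r)$.
Any $A,B\in SO(3)$ are the conjugations by some unit quaternions $q,q'$, and then $x\mapsto qxq'^{-1}$ is an element of $SO(4)$ inducing
\begin{equation}
  [\ell,r]\longmapsto[A\ell,Br].
  \label{eq:action}
\end{equation}
The orthogonal map $x\mapsto\bar x$ induces $[\ell,r]\mapsto[r,\ell]$.
Since the action \eqref{eq:action} is transitive and preserves $\sigma$, the measure $\sigma$ is the image of the uniform probability measure on $S^2\times S^2$.

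Let $D$ consist of $N$ distinct planes $[\ell_j,r_j]$.
We view $\mathbb C^N$ as the space of functions of the index $j$, with pointwise multiplication, conjugation, and modulus, and put
\[
  \E f:=\frac1N\sum_jf(j),\qquad (f,g):=\E(f\bar g),\qquad \lVert f\rVert^2:=(f,f).
\]
The standard inner product on $\mathbb R^3$ is written $\langle\cdot,\cdot\rangle$.
For $1\leq a,b\leq3$, define the scaled coordinate functions and their complex spans by
\begin{gather*}
  \lambda_a(j):=\sqrt3\,\ell_{j,a},\qquad \rho_b(j):=\sqrt3\,r_{j,b},\\
  \cL:=\spn(\lambda_1,\lambda_2,\lambda_3),\qquad \cR:=\spn(\rho_1,\rho_2,\rho_3).
\end{gather*}
Both $\cL$ and $\cR$ are closed under conjugation.
The next lemma is a reformulation of \cite[Lemma~2.2]{BMM}.

\begin{lemma}
\label[lemma]{lem:criterion}
The set $D$ is a $4$-design if and only if the ten functions $1$ and $\lambda_a\rho_b$ $(1\leq a,b\leq3)$ are orthonormal.
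\end{lemma}

\begin{proof}
We have $2\Pi_{[\ell,r]}=I+T_{\ell,r}$, and $T_{\ell,r}$ is bilinear in $(\ell,r)$.
Moreover, $\tr(T_{\ell,r}T_{\ell',r'})=4\langle\ell,\ell'\rangle\langle r,r'\rangle$, because the map $x\mapsto qxq'$ has trace $4\operatorname{Re}(q)\operatorname{Re}(q')$ for all quaternions $q,q'$.
So the entries of $\Pi_{[\ell,r]}$ and those of $\ell r^{\mathsf T}$ are affine functions of each other.
Thus $D$ is a $4$-design exactly when the constant $1$ and the nine entries of $3\ell r^{\mathsf T}$ have the same Gram matrix over $D$ as over $S^2\times S^2$.
The latter matrix is the identity, since $\ell$ has mean $0$ and $\ell\ell^{\mathsf T}$ has mean $I/3$ on $S^2$.
\end{proof}

\begin{lemma}
\label[lemma]{lem:tight}
Let $D$ be a tight $4$-design.
Then $\dim\cL=\dim\cR=3$, and
\begin{equation}
  \E(XY)=0,\qquad \E(XX'YY')=\E(XX')\,\E(YY')
  \label{eq:moments}
\end{equation}
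for all $X,X'\in\cL$ and $Y,Y'\in\cR$.
In particular, $\lVert XY\rVert=\lVert X\rVert\lVert Y\rVert$.
Every orthonormal basis $X_1,X_2,X_3$ of $\cL$ satisfies
\begin{equation}
  \sum_{a=1}^3X_a(j)\overline{X_a(k)}=3\langle\ell_j,\ell_k\rangle
  \label{eq:kernel}
\end{equation}
and gives an orthogonal decomposition
\begin{equation}
  \mathbb C^{10}=\mathbb C1\oplus X_1\cR\oplus X_2\cR\oplus X_3\cR.
  \label{eq:decomposition}
\end{equation}
Finally,
\begin{equation}
  \langle\ell_j,\ell_k\rangle\langle r_j,r_k\rangle=-\frac19\qquad(j\neq k).
  \label{eq:simplex}
\end{equation}
\end{lemma}

\begin{proof}
By \cref{lem:criterion}, $\E(\lambda_a\rho_b)=0$ and $\E(\lambda_a\lambda_c\rho_b\rho_d)=\delta_{ac}\delta_{bd}$.
Summing over $b=d$ and using $\sum_b\rho_b^2=3$, we see that the $\lambda_a$ are orthonormal.
By symmetry, so are the $\rho_b$.
Now \eqref{eq:moments} follows by multilinearity.
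The left side of \eqref{eq:kernel} does not depend on the orthonormal basis, and the identity is clear for $X_a=\lambda_a$.
By \eqref{eq:moments}, the ten functions $1$ and $X_a\rho_b$ are orthonormal, which gives \eqref{eq:decomposition}.
The square matrix with columns $1$ and $\lambda_a\rho_b$ is $\sqrt{10}$ times an orthogonal matrix, and the orthogonality of its rows is \eqref{eq:simplex}.
\end{proof}

\section{Construction of a tight \texorpdfstring{$4$}{4}-design}
\label{sec:construction}

For $j\in\mathbb Z/10\mathbb Z$, put
\begin{align*}
  u_j&:=\frac1{\sqrt3}\Bigl(\sqrt2\cos\frac{\pi j}5,\ \sqrt2\sin\frac{\pi j}5,\ 1\Bigr)^{\mathsf T},\\
  v_j&:=(-1)^ju_{3j}=\frac1{\sqrt3}\Bigl(\sqrt2\cos\frac{2\pi j}5,\ -\sqrt2\sin\frac{2\pi j}5,\ (-1)^j\Bigr)^{\mathsf T}.
\end{align*}
The configuration of \cite[Section~4]{CHS} is $D_{10}:=\{[u_j,v_j]:j\in\mathbb Z/10\mathbb Z\}$.
The following verification is the case $N=10$ of \cite[Theorem~4.1]{BMM}, phrased in terms of characters.

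\begin{proposition}
\label[proposition]{prop:existence}
The set $D_{10}$ is a tight $4$-design.
\end{proposition}

\begin{proof}
No two $u_j$ are proportional, so the ten planes are distinct.
Let $\chi_m(j):=e^{\pi\mathrm imj/5}$.
The triples $(\lambda_a)$ and $(\rho_b)$ are obtained by unitary matrices from $(\chi_{-1},\chi_0,\chi_1)$ and $(\chi_{-2},\chi_2,\chi_5)$, respectively.
Each nonzero residue modulo $10$ occurs exactly once as a sum in $\{-1,0,1\}+\{-2,2,5\}$.
Hence the $\lambda_a\rho_b$ are obtained by a unitary matrix from the nine nontrivial characters, and \cref{lem:criterion} applies.
\end{proof}

\section{Uniqueness of a tight \texorpdfstring{$4$}{4}-design}
\label{sec:uniqueness}

\begin{theorem}[{\cite[Theorem~5.1]{BMM}}]
\label[theorem]{thm:uniqueness}
The tight $4$-designs in $G_{2,4}$ are exactly the images of $D_{10}$ under $O(4)$.
\end{theorem}

Throughout this section, $D=\{[\ell_j,r_j]\}$ is a tight $4$-design.
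We are free to change the sign of any pair $(\ell_j,r_j)$, which does not change $D$, and to swap the two families $(\ell_j)$ and $(r_j)$, which replaces $D$ by a congruent design.
\Cref{lem:conic} places the $\ell_j$ on a conic, and \cref{lem:centering} chooses a coordinate $z$ on it.
The main step is \cref{lem:factorization}, which expresses $\cL$ and part of $\cR$ in terms of $z$ alone.

\begin{lemma}
\label[lemma]{lem:conic}
After swapping the families if necessary, there is an invertible traceless real symmetric matrix $H$ with $\ell_j^{\mathsf T}H\ell_j=0$ for all $j$.
Moreover, no two $\ell_j$ are proportional.
\end{lemma}

\begin{proof}
Let $H,K$ range over the $5$-dimensional space of traceless real symmetric $3\times3$ matrices.
The functions $j\mapsto\ell_j^{\mathsf T}H\ell_j$ and $j\mapsto r_j^{\mathsf T}Kr_j$ have mean $0$ by the orthonormality of the $\lambda_a$ and of the $\rho_b$.
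They are therefore orthogonal to each other by \eqref{eq:moments}.
As $5+5>9$, one of these functions vanishes for a nonzero matrix.
We may assume that this happens for $H$.

If $H$ is singular, its eigenvalues are $\kappa,-\kappa,0$ with $\kappa\neq0$, so its quadratic form is a product of two orthogonal linear forms.
Then $\cL$ has a real orthonormal basis $X_1,X_2,X_3$ in which $X_1$ and $X_2$ have disjoint supports $S_1$ and $S_2$.
By \eqref{eq:kernel} and \eqref{eq:simplex},
\[
  \langle r_j,r_k\rangle=-\frac1{3X_3(j)X_3(k)}\qquad(j\in S_1,\ k\in S_2),
\]
and this matrix has rank $1$.
But $X_aY\neq0$ for every nonzero $Y\in\cR$, so $\{r_j:j\in S_a\}$ spans $\mathbb R^3$ for $a=1,2$.
The same matrix therefore has rank $3$, a contradiction.

Suppose finally that $\ell_j=\pm\ell_k$ with $j\neq k$.
After a sign change, $\ell_j=\ell_k$, and so $r_j\neq r_k$.
By \eqref{eq:simplex}, the nonzero function $Y(m):=\langle r_j-r_k,r_m\rangle$ in $\cR$ vanishes outside $\{j,k\}$.
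This is impossible, since $\cL Y$ has dimension $3$.
\end{proof}

\begin{lemma}
\label[lemma]{lem:centering}
After sign changes, there are a positive function $w$ and a function $z$ taking ten distinct values $z_j$ on the unit circle such that
\[
  \cL=\spn(w\bar z,\,w,\,wz),\qquad \E z=0.
\]
\end{lemma}

\begin{proof}
The matrix $H$ is invertible and indefinite, so $\cL$ has a real basis $x,y,w$ with $x^2+y^2=w^2$.
Since $\ell_j\neq0$, the function $w$ has no zeros, and sign changes make it positive.
Put $z:=(x+\mathrm iy)/w$.
Its values are distinct because no two $\ell_j$ are proportional.
Thus $w$ and $z$ have all the required properties except possibly $\E z=0$.

For $\xi\in\mathbb C$ with $|\xi|<1$, put
\[
  z':=\frac{z-\xi}{1-\bar\xi z},\qquad w':=w\,|1-\bar\xi z|^2.
\]
Then $z'$ also takes ten distinct values on the unit circle.
The functions $w'=w(1-\bar\xi z)(1-\xi\bar z)$, $w'z'=w(z-\xi)(1-\xi\bar z)$, and $w'\bar z'$ lie in $\cL$.
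They are linearly independent because $z'$ takes more than two values, so they span $\cL$.

To choose $\xi$, consider
\[
  \Psi(\xi):=\prod_j\frac{|z_j-\xi|^2}{1-|\xi|^2}.
\]
If $2\delta$ is the least distance between two of the $z_j$, then at least nine of the numbers $|z_j-\xi|$ are at least $\delta$.
Hence $\Psi(\xi)\geq\delta^{18}(1-|\xi|)^2(1-|\xi|^2)^{-10}$, which tends to infinity as $|\xi|\to1$.
So $\Psi$ has a minimum in the open disk, and there
\[
  0=\frac{\partial\log\Psi}{\partial\bar\xi}
   =\sum_j\Bigl(\frac{\xi}{1-|\xi|^2}-\frac{z_j}{1-\bar\xi z_j}\Bigr)
   =-\frac{1}{1-|\xi|^2}\sum_jz'_j.
\]
For this $\xi$, replace $(w,z)$ by $(w',z')$.
\end{proof}

\begin{lemma}
\label[lemma]{lem:factorization}
For $z$ as in \cref{lem:centering}, the functions $\bar z,1,z$ form an orthonormal basis of $\cL$, and $z^2\in\cR$.
\end{lemma}

\begin{proof}
Scale $w$ so that $\lVert w\rVert=1$, and put $\cM:=\spn(w,wz)$.
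Choose an orthonormal basis $w,W,X$ of $\cL$ with $W\in\cM$.
If $f\in\cM$, then $z\bar f\in\cL$, so \eqref{eq:moments} shows that $z$ is orthogonal to $f\cR$.
It is also orthogonal to $1$.
By \eqref{eq:decomposition},
\[
  z=XY\qquad\text{for some }Y\in\cR.
\]
Now $|X||Y|=1$ pointwise, while $\lVert X\rVert=1$ and $\lVert Y\rVert=\lVert XY\rVert=1$.
Therefore
\[
  \E\bigl((|X|-|Y|)^2\bigr)=1-2+1=0,
  \qquad\text{and so}\qquad |X|=|Y|=1.
\]

Taking $j=k$ in \eqref{eq:kernel} gives $w^2+|W|^2+|X|^2=3$, that is,
\begin{equation}
  w^2+|W|^2=2|X|^2.
  \label{eq:diagonal}
\end{equation}
Write $X=w(\alpha\bar z+\beta+\gamma z)$ and $W=w(\beta'+\gamma'z)$.
Multiplied by $z^2/w^2$, equation \eqref{eq:diagonal} becomes a polynomial equation of degree at most $4$ in $z$.
It has ten distinct roots, so its coefficient $2\bar\alpha\gamma$ of $z^4$ is zero.
Since $X\notin\cM$, we have $\alpha\neq0$.
Hence $\gamma=0$, which means that $\bar X\in\cM$.

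As $w$ is real, $\bar X$ is a unit vector of $\cM$ orthogonal to $w$, and thus a unimodular multiple of $W$.
So $|W|=1$, and \eqref{eq:diagonal} gives $w=1$.
Then $\beta=\E X=(X,w)=0$, so $X=\alpha\bar z$ with $|\alpha|=1$.
The orthonormal basis $X,w,\bar X$ is therefore $\bar z,1,z$ up to unimodular scalars, and $z^2=\alpha Y\in\cR$.
\end{proof}

\begin{proof}[Proof of \cref{thm:uniqueness}]
The images of $D_{10}$ under $O(4)$ are tight $4$-designs by \cref{prop:existence}.
Conversely, let $D$ and $z$ be as above, and put $s_m:=\sum_jz_j^m$.
By \cref{lem:factorization}, the first identity in \eqref{eq:moments} gives $s_1=s_2=s_3=0$.
The second gives
\[
  \E(1\cdot z\cdot z^2\cdot z^2)=\E(z)\,\E(z^4)=0,\qquad
  \E(z\cdot z\cdot z^2\cdot z^2)=\E(z^2)\,\E(z^4)=0,
\]
so $s_5=s_6=0$.
Consequently,
\[
  \sum_{m=0}^{10}c_mt^m:=\prod_j(1-z_jt)
  =\exp\Bigl(-\sum_{m\geq1}\frac{s_m}mt^m\Bigr)
  =1-\frac{s_4}4t^4+O(t^7).
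\]
Thus $c_m=0$ for $m=1,2,3,5,6$.
Since the $z_j$ are unimodular, $|c_m|=|c_{10-m}|$, and so $c_1=\dots=c_9=0$.
The $z_j$ are therefore the vertices of a regular decagon.

Index them by $\mathbb Z/10\mathbb Z$ so that $z_j=z_0e^{\pi\mathrm ij/5}$.
Equation \eqref{eq:kernel} for the basis $\bar z,1,z$ reads
\[
  3\langle\ell_j,\ell_k\rangle=1+2\cos\frac{\pi(j-k)}5=3\langle u_j,u_k\rangle.
\]
Both $D$ and $D_{10}$ satisfy \eqref{eq:simplex}, so also $\langle r_j,r_k\rangle=\langle v_j,v_k\rangle$ for all $j,k$.
Hence there are $A,B\in O(3)$ with
\begin{equation}
  D=\{[Au_j,Bv_j]:j\in\mathbb Z/10\mathbb Z\}.
  \label{eq:congruence}
\end{equation}

It remains to arrange that $A,B\in SO(3)$.
The matrix $C:=\operatorname{diag}(-1,-1,1)$ satisfies $Cu_j=u_{j+5}$ and $-Cv_j=v_{j+5}$.
So \eqref{eq:congruence} is preserved when $(A,B)$ is replaced by $(AC,-BC)$, which changes the sign of $\det B$ only.
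It is also preserved when $(A,B)$ is replaced by $(-A,-B)$, which changes the signs of both determinants.
We may thus assume $\det A=\det B=1$, and then \eqref{eq:action} provides an element of $SO(4)$ carrying $D_{10}$ to $D$.
\end{proof}

\end{document}
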